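\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[small]{caption}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{{\sc Two-Hop Spanners for Unit Disk Graphs\\ from Shortest Paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two points of a planar set are adjacent in its unit disk graph when their distance is at
most~$1$. A \emph{$2$-hop spanner} is a subgraph in which any two such points are joined by a
path of one or two edges. Dumitrescu, Ghosh, and T\'oth (2020) proved that $n$ points always
admit a $2$-hop spanner with $O(n\log n)$ edges, and Conroy and T\'oth (2022) lowered the bound
to $91n$. We give short, self-contained proofs of the following.
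\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item For any $n$ points in the Euclidean plane, $76n$ edges suffice. Between two cells of a
  grid, the spanner consists of stars centered along shortest paths. The analysis needs one
  concavity inequality, and no hulls, $\eps$-nets, cuttings, or recursion.
\item In any normed plane, the same construction uses at most $121n$ edges.
\end{enumerate}
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $P$ be a finite set of points in the plane. Its \emph{unit disk graph} (UDG) has vertex set
$P$, and distinct points $p,q$ are adjacent if $|pq|\leq 1$. A subgraph $H$ of a graph $G$ is a
\emph{$k$-hop spanner} if the endpoints of each edge of $G$ are joined in $H$ by a path with at
most $k$ edges~\cite{PS89}. A complete bipartite graph has no $2$-hop spanner other than itself,
so a subquadratic bound for $k=2$ has to exploit the geometry.

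Catusse, Chepoi, and Vax\`es~\cite{CCV10} and Biniaz~\cite{Bin20} built $5$-hop spanners of linear
size for UDGs. Dumitrescu, Ghosh, and T\'oth~\cite{DGT22} reached three hops with linear size.
Their main result~\cite[Theorem~3]{DGT22} is that two hops can be achieved with $O(n\log n)$
edges, where $n=|P|$. The proof tiles the plane and treats one pair of cells at a time. For each
pair, it defines a hull with respect to unit disks, establishes several properties of its
boundary, and selects special $\eps$-nets on that boundary at $O(\log n)$ scales.

Two other proofs have appeared since. Conroy and T\'oth~\cite{CT23} removed the logarithmic
factor. They develop the theory of the same hull further, and use it to analyze a recursion that
deletes a vertex of maximum degree, its neighbors, and certain vertices whose neighborhoods it
contains. Chan and Huang~\cite{CH23} obtained $O(n\log n)$ edges for disks of arbitrary radii.
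Their argument is brief, but it rests on the shallow cutting lemma~\cite{Mat92} and on the linear
union complexity of disks. Table~\ref{tab:summary} compares these proofs with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
Reference & Edges & Tools\\
\hline\hline
Dumitrescu, Ghosh, and T\'oth~\cite{DGT22} & $O(n\log n)$ & disk hulls, $\eps$-nets\\
\hline
Conroy and T\'oth~\cite{CT23} & $\leq 91n$ & disk hulls, recursion\\
\hline
Chan and Huang~\cite{CH23} & $O(n\log n)$ & shallow cuttings\\
\hline
\emph{This paper} & $\leq 76n$ & shortest paths\\
\hline
\end{tabular}
\caption{Constructions of $2$-hop spanners that apply to $n$-vertex unit disk graphs.}
\label{tab:summary}
\end{table}

\paragraph{Our results.}
\begin{enumerate}[label=(\roman*)] \itemsep 0pt
\item We prove from first principles that $76n$ edges suffice for a $2$-hop spanner of a UDG
  (Theorem~\ref{thm:main} in Section~\ref{sec:2hop}). This implies the bounds for UDGs
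  in~\cite{CH23,CT23,DGT22}. The idea is to take, in each component of the bipartite graph between
  two cells, a shortest path from left to right, and to join every vertex to the path vertices
  within two hops of it. This serves every edge because the path runs across the whole component,
  and it costs at most five edges per vertex because the path is shortest.
\item The proof extends to every norm on $\RR^2$ (Theorem~\ref{thm:norm} in
  Section~\ref{sec:norm}). This recovers the linear bound of Conroy and
  T\'oth~\cite[Theorem~2]{CT23} for translates of a convex body.
\end{enumerate}

\paragraph{Related work.}
Several of our ingredients are known. The reduction to pairs of cells is taken
from~\cite{Bin20,CCV10,DGT22}. Our Lemma~\ref{lem:bipartite} is essentially the statement
of~\cite[Lemma~1]{CT23}, with the same constant; the contribution here is its proof.
Lemma~\ref{lem:exchange} is a standard Monge-type exchange argument. It takes the place of the
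observation that two unit circles centered below a line meet at most once above
it~\cite[Lemma~3]{DGT22}. The $2\times2$ pattern that it forbids is the one by which Keszegh and
P\'alv\"olgyi~\cite{KP19} characterize ABA-free hypergraphs.

Lemma~\ref{lem:path} is an edge version of the fact, due to Corneil, Olariu, and
Stewart~\cite{COS97}, that connected graphs without asteroidal triples have dominating shortest
paths. In the same spirit, Atminas and Zamaraev~\cite{AZ18} showed that the bipartite graph
between two disjoint cliques of a UDG has no edge-asteroid triple. Dragan, Yan, and
Corneil~\cite{DYC06} used dominating shortest paths to build additive tree spanners, and Conroy
and T\'oth~\cite{CT23} placed stars along a chain of intervals to build $2$-hop spanners of
interval graphs. We are not aware of an earlier use of such paths for $2$-hop spanners of UDGs.
For hop spanners of other intersection graphs, see~\cite{BCHST25,CH23}.

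\paragraph{Notation and terminology.}
We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and $\diam(A)$ for the largest
distance between two points of a finite set $A$. For disjoint finite sets $A$ and $B$, the
bipartite graph $G(A,B)$ has vertex set $A\cup B$ and an edge $ab$ whenever $a\in A$, $b\in B$,
and $|ab|\leq1$. The \emph{hop distance} between two vertices of a graph is the least number of
edges on a path between them, and \emph{shortest} always refers to hop distance. A path may
consist of a single vertex. No general position is assumed.

\section{Construction of 2-hop spanners} \label{sec:2hop}

We first treat two point sets separated by a line, and then apply the result to pairs of grid
cells. In Lemmas~\ref{lem:exchange}--\ref{lem:bipartite}, $A$ and $B$ are disjoint finite sets
such that $y(a)\geq y(b)$ for all $a\in A$ and $b\in B$.

\begin{lemma} \label{lem:exchange}
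Let $a,a'\in A$ and $b,b'\in B$ satisfy $x(a)\leq x(a')$ and $x(b)\leq x(b')$. If $ab'$ and $a'b$
are edges of $G(A,B)$, then so is at least one of $ab$ and $a'b'$.
\end{lemma}
\begin{proof}
Let $f(t)=\sqrt{1-t^2}$, a concave function on $[-1,1]$. Points $p\in A$ and $q\in B$ are
adjacent exactly when
\begin{equation} \label{eq:edge}
|x(p)-x(q)|\leq 1 \quad\text{and}\quad y(p)-y(q)\leq f\big(x(p)-x(q)\big).
\end{equation}
Put $s=x(a)-x(b')$ and $t=x(a')-x(b)$. The numbers $u=x(a)-x(b)$ and $v=x(a')-x(b')$ lie in
$[s,t]\subseteq[-1,1]$ and have sum $s+t$. So $u=\lambda s+(1-\lambda)t$ and
$v=(1-\lambda)s+\lambda t$ for some $\lambda\in[0,1]$. By concavity and~\eqref{eq:edge},
\[ f(u)+f(v)\ \geq\ f(s)+f(t)\ \geq\ y(a)-y(b')+y(a')-y(b). \]
Hence $f(u)\geq y(a)-y(b)$ or $f(v)\geq y(a')-y(b')$, that is, $ab$ or $a'b'$ is an edge.
\end{proof}

\begin{lemma} \label{lem:path}
Let $C$ be a component of $G(A,B)$ with at least one edge. There is a shortest path $\pi$ in $C$
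such that every edge of $C$ has an endpoint adjacent to a vertex of $\pi$.
\end{lemma}
\begin{proof}
Order the vertices of $C\cap A$ by $x$-coordinate, breaking ties arbitrarily, and let $\pi$ be a
shortest path in $C$ from the first of them to the last. Consider an edge $ab$ of $C$ with
$a\in A$. If $a$ lies on $\pi$, then $b$ is adjacent to a vertex of $\pi$. Otherwise $\pi$ starts
before $a$ in the order and ends after it. As $\pi$ alternates between $A$ and $B$, it has three
consecutive vertices $a_1,c,a_2$ with $c\in B$ and $x(a_1)\leq x(a)\leq x(a_2)$.

If $x(b)\leq x(c)$, then Lemma~\ref{lem:exchange}, applied to the edges $a_1c$ and $ab$, shows that
$a_1b$ or $ac$ is an edge. If $x(c)\leq x(b)$, then applied to $ab$ and $a_2c$, it shows that $ac$
or $a_2b$ is an edge. In every case, $a$ or $b$ has a neighbor on $\pi$.
\end{proof}

\begin{lemma} \label{lem:bipartite}
Suppose that $\diam(A)\leq1$ and $\diam(B)\leq1$, and let $m$ be the number of nonisolated
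vertices of $G(A,B)$. The UDG of $A\cup B$ has a subgraph $H$ with at most $5m$ edges in which the
endpoints of each edge of $G(A,B)$ are at hop distance at most $2$.
\end{lemma}
\begin{proof}
In each component $C$ with an edge, take the path $\pi$ of Lemma~\ref{lem:path}, and
\begin{quote}
\emph{join every vertex $v$ of $C$ to all vertices of $\pi$ at hop distance $1$ or $2$ from $v$
in $C$.}
\end{quote}
Let $H$ consist of all these edges. They belong to the UDG, because two vertices at hop distance
$2$ lie both in $A$ or both in $B$.

Any two vertices of $\pi$ chosen by the same $v$ are at hop distance at most $4$ in $C$. Since
$\pi$ is a shortest path, they are at most four steps apart along $\pi$. So each $v$ chooses at
most five vertices, and $H$ has at most $5m$ edges.

Finally, let $ab$ be an edge of $C$. Some vertex $w$ of $\pi$ is adjacent to $a$ or $b$, and is
therefore within hop distance $2$ of both. If $w\in\{a,b\}$, then $H$ contains the edge $ab$;
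otherwise it contains the path $a,w,b$.
\end{proof}

It remains to combine the graphs obtained from different pairs of cells.

\begin{theorem} \label{thm:main}
The unit disk graph of any set $P$ of $n$ points in the plane has a $2$-hop spanner with at most
$76n$ edges.
\end{theorem}
\begin{proof}
Partition the plane into the cells
$[\frac{2i}{3},\frac{2i+2}{3})\times[\frac{2j}{3},\frac{2j+2}{3})$, where $i,j\in\ZZ$. Each has
diameter $\frac{2\sqrt2}{3}<1$. In every cell that meets $P$, join one point of $P$ to all the
others in that cell. These stars have at most $n$ edges in total, and they connect any two points
of the same cell in at most two hops.

Two distinct cells $\sigma,\tau$ lie in different rows or in different columns. So, after
exchanging the coordinate axes if necessary, Lemma~\ref{lem:bipartite} applies with
$\{A,B\}=\{P\cap\sigma,P\cap\tau\}$. Add the resulting graph $H$ for every unordered pair of cells
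that meet $P$. The endpoints of every edge of the UDG are now at hop distance at most $2$.

The neighbors of a point $p\in P$ lie in the square $p+[-1,1]^2$, which meets four rows and four
columns of cells. Thus $p$ is nonisolated in $G(P\cap\sigma,P\cap\tau)$ for at most $15$ pairs
$\{\sigma,\tau\}$, and the total number of edges is at most $n+5\cdot15n=76n$.
\end{proof}

\paragraph{Remark.}
Two small changes improve the constant. First, in Lemma~\ref{lem:bipartite}, join $v$ to only
\emph{one} of its neighbors on $\pi$ (if it has any), and to all vertices of $\pi$ at hop distance
exactly $2$. There are at most three of the latter, since their positions on $\pi$ have the same
parity and differ by at most $4$. If $ab$ is an edge and $a$ is joined to its neighbor $w$ on
$\pi$, then either $w=b$, or $w$ is at hop distance $2$ from $b$ and so is joined to $b$ as well.
Hence $4m$ edges suffice in the lemma, and $61n$ in the theorem. Second, one may use regular
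hexagons of unit diameter as cells, placed so that their boundaries avoid $P$. Any two of them are
separated by a line, and a point has neighbors in at most $11$ cells other than its
own~\cite[Corollary~1]{DGT22}. This gives $n+4\cdot11n=45n$ edges.

\section{Other norms} \label{sec:norm}

In this section, the UDG and all diameters are defined by an arbitrary norm on $\RR^2$. This
includes intersection graphs of translates of a convex body $Q$, since $Q+p$ meets $Q+q$ exactly
when $p-q\in Q-Q$, and $Q-Q$ is the unit ball of a norm.

\begin{theorem} \label{thm:norm}
For every norm on $\RR^2$, the unit disk graph of any $n$ points has a $2$-hop spanner with at
most $121n$ edges.
\end{theorem}
\begin{proof}
Let $K$ be the unit ball. Choose $e_1,e_2\in K$ maximizing $|\det(e_1,e_2)|$ (an Auerbach basis),
and use them as the coordinate basis. Then $K$ contains $(\pm1,0)$ and $(0,\pm1)$, and maximality
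gives $K\subseteq[-1,1]^2$. Consequently,
\[ K\cap\{y\geq0\}=\{(t,y) : |t|\leq1,\ 0\leq y\leq f(t)\}, \]
where $f(t)=\max\{y:(t,y)\in K\}$ is concave. So~\eqref{eq:edge} holds with this $f$, and the
proofs of Lemmas~\ref{lem:exchange}--\ref{lem:bipartite} apply unchanged. The same is true with
the axes exchanged.

Now repeat the proof of Theorem~\ref{thm:main} with half-open cells of side $\frac12$. They have
diameter at most $1$, because the norm of $(x,y)$ is at most $|x|+|y|$. The square $p+[-1,1]^2$
meets $25$ cells, so the spanner has at most $n+5\cdot24n=121n$ edges.
\end{proof}

\section{Conclusions} \label{sec:conclusion}

The linear bound for $2$-hop spanners of UDGs follows from one exchange inequality and the fact
that a vertex is within two hops of at most five vertices of a shortest path. The best constant is
not known. Sections of the integer lattice require $(2-o(1))n$ edges~\cite{DGT22}, whereas the
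remark in Section~\ref{sec:2hop} gives $45n$. Much of this gap comes from treating each pair of
cells separately. Can the stars be shared among different pairs?

\end{document}
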